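\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{{\rm HS}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\noindent{\bf Uniform stability of the Heyde theorem on locally compact Abelian groups}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}
\bigskip

\noindent Let $\xi_1,\xi_2$ be independent random variables with values in $X=\R^n\times D$, where $D$ is a discrete Abelian group without elements of order 4, and let $\alpha$ be a topological automorphism of $X$ with ${\rm Ker}(I+\alpha)=\{0\}$. Suppose that the conditional distribution of $\xi_1+\alpha\xi_2$ given $\xi_1+\xi_2$ is symmetric up to an average error $\eps$ in total variation. We prove that the distribution of each $\xi_j$ is within $C\eps$, in total variation, of a shifted convolution of a Gaussian distribution, a Haar distribution and a distribution on $\{x:2x=0\}$. The order $\eps$ is sharp. The constant depends only on the set of eigenvalues of $\alpha$ on $\R^n$, and not on $n$, on $D$, or on the action of $\alpha$ on $D$. The result extends to a class of totally disconnected groups $D$ and, for scalar $\alpha$, to Banach spaces. A parallel estimate is proved for the Skitovich--Darmois theorem.

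\section{Introduction}

Heyde \cite{He} characterized the Gaussian law on the line by the symmetry of the conditional distribution of one linear form of independent random variables given a second one (see \cite[\S\,13.4.1]{KLR}). For two variables with values in a locally compact Abelian group $X$, one may take the forms $L_1=\xi_1+\xi_2$ and $L_2=\xi_1+\alpha\xi_2$. The natural condition on the automorphism $\alpha$ is
\begin{equation}\label{ker}
{\rm Ker}(I+\alpha)=\{0\}.
\end{equation}
Feldman \cite{F23} treated groups whose connected component has dimension 1. He showed that solutions with nonvanishing characteristic functions are convolutions of Gaussian distributions and distributions on $G=\{x\in X:2x=0\}$; see \cite{F24} for an extension. If characteristic functions may vanish, Haar distributions appear as further factors. This case was studied for $\R^n\times D$, with $D$ discrete, by Feldman \cite{F18} and Myronyuk \cite{M20}, and for compact groups and certain products by Feldman \cite{F21}. On compact connected groups the characterization then fails \cite{F21}.

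All these theorems require exact symmetry. The next question about a characterization theorem is whether it is \emph{stable}, that is, whether an approximate hypothesis gives an approximate conclusion. In Euclidean spaces this has long been studied for independent linear forms. Gabovich \cite{Ga} obtained an estimate of iterated logarithmic order in the L\'evy metric. For the sum and the difference, Klebanov and Yanushkyavichyus \cite{KY} obtained a linear estimate in the uniform distance between characteristic functions, and Mahvari and Kramer \cite{MK} extended it to vectors. Dimension-free estimates in a Hilbert space norm were recently proved for Gaussianity tests of pure quantum states \cite{Br,YR}. We know of no stability estimate for the Heyde theorem on groups.

We measure the lack of symmetry in total variation:
\begin{equation}\label{eps}
\eps=\|\Law(L_1,L_2)-\Law(L_1,-L_2)\|.
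\end{equation}
This is the mean distance between the conditional distribution of $L_2$ given $L_1$ and its reflection. Our main result, Theorem \ref{main}, states that the distributions $\mu_j$ of $\xi_j$ satisfy
$$
\|\mu_j-\gamma_j*m_K*\omega_j*E_{x_j}\|\le C\eps,
$$
where $\gamma_j$ is Gaussian, $m_K$ is a Haar distribution and $\omega_j$ is a distribution on $G$. It applies to groups $\R^n\times D$ with $D$ totally disconnected, under conditions on $D$ and $\alpha$ that cannot be omitted. These conditions hold for the groups on which the exact characterization is proved in \cite{F21}. Nothing is assumed about moments, densities or characteristic functions. The constant $C$ depends only on the set of eigenvalues of $\alpha$ on $\R^n$. In particular, for $n=0$ one absolute constant serves all these groups and automorphisms.

The proof works on $X$ rather than on its character group. We apply the finite difference method (see \cite{F08}) to logarithms of densities along random parallelepipeds. Together with Nelson's hypercontractivity theorem, this gives the estimate near the Gaussian distributions. Convolution with Gaussian noise then carries it to all distributions. Passing from a local to a global estimate along a flow is an idea known from the stability theory of functional inequalities (see \cite{DE}). The passage from symmetry to independence is a quantitative form of a lemma of Myronyuk \cite[Lemma 3.8]{M13}.

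All locally compact groups below are second countable. We write $\Law(\xi)$ for the distribution of $\xi$, $E_x$ for the unit mass at $x$, and $m_K$ for the Haar distribution of a compact subgroup $K$. Gaussian distributions may be degenerate, and $\cov\gamma$ is the covariance matrix of $\gamma$. The symbols $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_\HS$ stand for the total variation norm (so $\|\mu-\nu\|\le2$), the $L^p$ norm and the Hilbert--Schmidt norm. Measurable maps do not increase total variation, and it is lower semicontinuous under weak convergence.

Two random variables are \emph{$\eps$-independent} if their joint distribution is within $\eps$ of a product $\nu_1\otimes\nu_2$ of distributions. It is then within $3\eps$ of the product of its own marginals.

Let $0<\kappa\le1$. A real matrix is \emph{$\kappa$-admissible} if each of its eigenvalues $\lambda$ satisfies $\kappa\le|\lambda|\le1/\kappa$, and either $\lambda<0$ or $|\arg\lambda|\le\pi-\kappa$. Every invertible matrix is $\kappa$-admissible for some $\kappa$ determined by its set of eigenvalues. Unless stated otherwise, $C,c,\eps_0,\delta_0$ denote positive constants that depend only on $\kappa$ and may change from line to line.

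\section{Stability for the group $V\times K$, where $V$ is a real vector space and $K$ is a finite group}

In this section $Z=V\times K$, where $V$ is a finite-dimensional real vector space and $K$ is a finite Abelian group. Let $\beta=(b,\beta_K)$ be an automorphism of $Z$ such that all eigenvalues of $b$ lie in $[-1/\kappa,-\kappa]$ and $I-\beta_K$ is an automorphism of $K$. For $(z_1,z_2)\in Z^2$ put
$$
l_1=z_1,\qquad l_2=z_2,\qquad l_3=z_1+z_2,\qquad l_4=z_1+\beta z_2 .
$$
Any two of these forms define an automorphism of $Z^2$. We call $(\mu_1,\mu_2)$ an \emph{$\eps$-pair} if $l_3$ and $l_4$ are $\eps$-independent with respect to $\mu_1\otimes\mu_2$. Let $\mathcal G$ be the set of distributions $\gamma\otimes m_K$ with $\gamma$ a nondegenerate Gaussian distribution on $V$.

\begin{theorem}\label{thZ}
Let $(\mu_1,\mu_2)$ be an $\eps$-pair with $\eps\le\eps_0$, and let the projections of $\mu_1,\mu_2$ to $K$ be within $\eps_0$ of $m_K$. Then there are Gaussian distributions $\gamma_j$ on $V$ such that
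$$
\|\mu_j-\gamma_j\otimes m_K\|\le C\eps,\quad j=1,2,\qquad \cov(b\gamma_2)\le C\cov\gamma_1 .
$$
\end{theorem}

Six lemmas precede the proof. The first collects standard forms of hypercontractivity (\cite{Ne}, \cite[Chapter 5]{Ja}). The group $K$ enters it only through averaging and Jensen's inequality.

\begin{lemma}\label{hyp}
{\rm(a)} Let $t_1,t_2$ be jointly Gaussian standard vectors whose cross-covariance matrix has operator norm at most $\theta<1$. Let $(y_1,y_2)$ be uniform on $K^2$ and independent of $(t_1,t_2)$. Then for $f_1,f_2\ge0$,
$$
\E f_1(t_1,y_1)f_2(t_2,y_2)\le\|f_1\|_{1+\theta}\|f_2\|_{1+\theta}.
$$
{\rm(b)} A polynomial $P\ne0$ of degree at most $2$ in a Gaussian vector satisfies $\|P\|_p\le(p-1)\|P\|_2$ for $p\ge2$. Hence $\|P\|_2\le9\|P\|_1$ and $\E\exp(c|P|/\|P\|_2)\le2$ with an absolute $c>0$.
\end{lemma}

Part (a) of the next lemma is known (cf.\ \cite{DMR}). Its constants are absolute.

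\begin{lemma}\label{gauss}
{\rm(a)} Let $\gamma=N(0,I)$ and $\gamma'=N(m,\Sigma)$ with $\Sigma>0$, and put $h=|m|+\|\Sigma-I\|_\HS$. Then $c\min(1,h)\le\|\gamma-\gamma'\|\le Ch$. If $h\le1/2$, then $Q=\log(d\gamma'/d\gamma)$ satisfies $\|Q\|_2\le Ch$ in $L^2(\gamma)$.

{\rm(b)} If $\gamma,\gamma',\gamma''$ are Gaussian and $\cov\gamma''\le A\cov\gamma$, then
$$
\|\gamma-\gamma'\|\le C(1+A)\,\|\gamma*\gamma''-\gamma'*\gamma''\|.
$$
\end{lemma}

\begin{proof}
(a) Let $\Sigma={\rm diag}(\lambda_k)$. For $h\le1/2$,
$$
Q(t)=\sum_k\Bigl[\tfrac12(1-\lambda_k^{-1})(t_k^2-1)+\lambda_k^{-1}m_kt_k\Bigr]+\E Q,\qquad|\E Q|\le Ch^2,
$$
so $ch\le\|Q\|_2\le Ch$. Since $|e^Q-1-Q|\le Q^2e^{|Q|}$, Lemma \ref{hyp}(b) proves the assertion for $h$ below some absolute $h_0$. For $h\ge h_0$ it suffices to note that the Hellinger affinity
$$
\prod_k\Bigl(\frac{2\sqrt{\lambda_k}}{1+\lambda_k}\Bigr)^{1/2}\exp\Bigl\{-\frac{m_k^2}{4(1+\lambda_k)}\Bigr\}
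$$
is bounded away from 1.

(b) Convolving $\gamma$ and $\gamma'$ with $N(0,tI)$ and letting $t\to0$, we may assume that they are as in (a). Put $S=I+\cov\gamma''\le(1+A)I$. For the two convolutions the role of $h$ is played by
$|S^{-1/2}m|+\|S^{-1/2}(\Sigma-I)S^{-1/2}\|_\HS\ge h/(1+A)$. Apply (a) to both pairs.
\end{proof}

\begin{lemma}\label{limit}
Let $P$ be a compact Abelian group, and let $\mu^k\to\mu$ weakly on $\R^n\times P$. Let $\nu^k=\gamma^k*m_{K^k}*E_{x^k}$, where $\gamma^k$ is Gaussian on $\R^n$, $K^k$ is a closed subgroup of $P$ and $x^k\in P$. If $\limsup\|\mu^k-\nu^k\|\le\eta<1/4$, then along a subsequence the three factors converge weakly to factors of the same kind, and $\|\mu-\lim\nu^k\|\le\eta$.
\end{lemma}

\begin{proof}
For large $k$, a fixed ball has $\gamma^k$-measure at least $3/4$. This bounds the means and covariances of $\gamma^k$. A weak limit of Haar distributions on $P$ is idempotent, hence a Haar distribution. The inequality follows by semicontinuity.
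\end{proof}

Next we define a random third difference. Choose Euclidean coordinates on $V$, put $g=N(0,I)\otimes m_K$, and fix $0<s<1/6$. Take independent variables $t_0\sim N(0,(1-3s)I)$, $t_1,t_2,t_3\sim N(0,4sI)$ and $y_0,\dots,y_3\sim m_K$. For $\sigma\in\{0,1\}^3$ and a function $u$ on $Z$ put
$$
z_\sigma=\Bigl(t_0+\sum_{k=1}^3(\sigma_k-\tfrac12)t_k,\ y_0+\sum_{k=1}^3\sigma_ky_k\Bigr),\qquad
\Delta u=\sum_\sigma(-1)^{\sigma_1+\sigma_2+\sigma_3}u(z_\sigma).
$$
Each $z_\sigma$ has distribution $g$. If $\sigma$ and $\sigma'$ differ in $k\ge1$ places, then the $V$-components of $z_\sigma,z_{\sigma'}$ have cross-covariance $(1-2ks)I$, and their $K$-components are independent. Let $\mathcal P$ be the space of polynomials of degree at most 2 on $V$, viewed as functions on $Z$. The operator $\Delta$ annihilates $\mathcal P$.

\begin{lemma}\label{whitney}
For $u\in L^1(g)$ we have $\min_{P\in\mathcal P}\|u-P\|_1\le C_s\|\Delta u\|_1$, where $C_s$ depends only on $s$.
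\end{lemma}

\begin{proof}
First let $v\in L^2(g)$. Let $\bar v$ be its average over $K$, and let $v_m$ be the Hermite component of $\bar v$ of degree $m$. Then
$$
\E[v(z_{000})\Delta v]=\|v-\bar v\|_2^2+\sum_m\phi(m)\|v_m\|_2^2,
$$
where $\phi(m)=1-3(1-2s)^m+3(1-4s)^m-(1-6s)^m$. This is a third difference of $x^m$ on the positive half-line. So it is positive for $m\ge3$, and it tends to 1. If $\Pi$ is the orthogonal projection onto $\mathcal P$, applying the identity to $v-\Pi v$ gives
\begin{equation}\label{L2}
\|v-\Pi v\|_2\le C'_s\|\Delta v\|_2 .
\end{equation}

Now take $u\in L^1(g)\setminus\mathcal P$. We may assume that $\|u\|_1=\min_P\|u-P\|_1=1$. Put $\eta=\|\Delta u\|_1$ and $T(\lambda)=g(|u|>\lambda)\le1/\lambda$. If $|u(z_{000})|>8\lambda$, then $|\Delta u|>\lambda$ or $|u(z_\sigma)|>\lambda$ at one of the other seven vertices. Lemma \ref{hyp}(a) with $\theta=1-2s$ therefore gives
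$$
T(8\lambda)\le7T(\lambda)^{1+s}+\mathbf P(|\Delta u|>\lambda).
$$
For $\lambda\ge\lambda_0=896^{1/s}$ the first term is at most $T(\lambda)/128$. Integrating, we find that $J(\lambda)=\E(|u|-\lambda)_+$ satisfies $J(8\lambda)\le J(\lambda)/16+8\eta$. Hence $J(8^k\lambda_0)\le16^{-k}+9\eta$.

Let $v$ be $u$ truncated at $\pm8^k\lambda_0$. Then $\|u-v\|_1\le16^{-k}+9\eta$, and
$$
\|\Delta v\|_2^2\le8^{k+1}\lambda_0\|\Delta v\|_1\le8^{k+1}\lambda_0(8\cdot16^{-k}+73\eta).
$$
By (\ref{L2}),
$$
1\le\|u-\Pi v\|_1\le16^{-k}+9\eta+C'_s\bigl(64\lambda_02^{-k}+73\cdot8^{k+1}\lambda_0\eta\bigr)^{1/2}.
$$
Choose $k=k(s)$ so that the right-hand side is at most $1/2$ when $\eta=0$. Then $\eta$ is bounded below by a positive number depending only on $s$.
\end{proof}

Given $g_1,g_2\in\mathcal G$, put $\pi=g_1\otimes g_2$, $g_3=l_3(\pi)$ and $g_4=l_4(\pi)$. Let $\pi'$ be the distribution on $Z^2$ under which $(l_3,l_4)$ has distribution $g_3\otimes g_4$. Then $\pi'=e^Q\pi$, where $Q$ is a polynomial of degree at most 2 on $V^2$. On the $V$-component of each $l_i$ choose affine coordinates in which $g_i$ is standard. In these coordinates
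$$
l_i=r_{i1}l_1+r_{i2}l_2,\qquad i=3,4,
$$
with square matrices $r_{ij}$.

\begin{lemma}\label{trans}
Let $(g_1,g_2)$ be an $\eta$-pair with $\eta\le\eps_0$. Then $\|Q\|_2\le C\eta$ in $L^2(\pi)$, and all singular values of the $r_{ij}$ lie in $[c,1-c]$. Under $\pi$, the cross-covariance of any two different forms $l_i$ has operator norm at most $1-c$. Moreover, $\cov(b\gamma_2)\le C\cov\gamma_1$, where $g_j=\gamma_j\otimes m_K$.
\end{lemma}

\begin{proof}
Let $r$ be the block matrix $(r_{ij})$. Since $\|\pi-\pi'\|\le3\eta$, Lemma \ref{gauss}(a) gives $\|Q\|_2\le C\eta$ and $\|rr^T-I\|_\HS\le C\eta$. Hence $\|r^{-1}-r^T\|_\HS\le C\eta$ and $\|r^Tr-I\|_\HS\le C\eta$.

Let $q$ be the block of $r^{-1}$ giving the contribution of $l_3$ to $l_2$. In the original coordinates, $l_2=(I-b)^{-1}(l_3-l_4)$ on $V$. So $S=r_{32}q$ is similar to $(I-b)^{-1}$, and its eigenvalues lie in $[\kappa/(1+\kappa),1/(1+\kappa)]$. Also $\|S-r_{32}r_{32}^T\|_\HS\le C\eta$.

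In a suitable orthonormal basis, $S=\Lambda+N$ with $\Lambda$ diagonal and $N$ strictly triangular. Then $\sqrt2\|N\|_\HS=\|S-S^T\|_\HS\le C\eta$. Thus $r_{32}r_{32}^T$ is within $C\eta$ of $\Lambda$, which proves the bounds for $r_{32}$. The bounds for the other blocks follow from
$$
r_{31}r_{31}^T+r_{32}r_{32}^T=I,\qquad\|r_{3j}^Tr_{3j}+r_{4j}^Tr_{4j}-I\|_\HS\le C\eta .
$$
The cross-covariances are $0$, the matrices $r_{ij}$, and an off-diagonal block of $rr^T$. Finally, $r_{41}r_{41}^T\ge c^2I$ means that $\cov\gamma_1\ge c^2(\cov\gamma_1+\cov(b\gamma_2))$.
\end{proof}

The main step is the following local estimate.

\begin{lemma}\label{local}
Let $(\mu_1,\mu_2)$ be an $\eps$-pair of absolutely continuous distributions, and put $\delta=\max_j\inf_{g\in\mathcal G}\|\mu_j-g\|$. If $\delta\le\delta_0$, then $\delta\le C_0\eps$. Here $\delta_0$ and $C_0$ depend only on $\kappa$.
\end{lemma}

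\begin{proof}
1. We may assume $\eps<\delta$. Choose $g_j\in\mathcal G$ with $\|\mu_j-g_j\|\le2\delta$. Then $(g_1,g_2)$ is a $5\delta$-pair, and Lemma \ref{trans} applies. Put $\rho=\mu_1\otimes\mu_2$ and $\mu_i=l_i(\rho)$ for $i=3,4$. Let $\rho'$ be the distribution under which $(l_3,l_4)$ has distribution $\mu_3\otimes\mu_4$.

Fix finite Borel versions $f_i$ of $d\mu_i/dg_i$ and put $F_i=f_i\circ l_i$. Expectations and norms of functions on $Z^2$ are taken with respect to $\pi$. We have $\rho=F_1F_2\pi$, $\rho'=F_3F_4e^Q\pi$, and
\begin{equation}\label{eq}
\E|F_1F_2-F_3F_4e^Q|\le3\eps,\qquad\E|F_i-1|\le4\delta .
\end{equation}
Put $B_0=\{|Q|>1/10\}$, $B_i=\{|\log F_i|>1/10\}$ for $1\le i\le4$, and $A_j=\{|\log F_j|>1\}$ for $j=1,2$. By (\ref{eq}) and Lemmas \ref{trans} and \ref{hyp}(b),
$$
\E(1+F_i)\one_{B_i}\le C\delta\quad(1\le i\le4),\qquad\pi(B_0)\le C\delta^4 .
$$
Lemma \ref{hyp}(a) applies to any two of the $l_i$, with some $\theta=\theta(\kappa)<1$. Fix $p$ with $\max(1+\theta,4/3)<p<2$, and put $\eta=\eps+\delta^{2/p}$.

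2. We claim that
\begin{equation}\label{out}
\pi(A_j)+\rho(A_j)\le C\eta,\qquad j=1,2 .
\end{equation}
Take $j=1$; the other case is the same. Put $B=B_0\cup B_2\cup B_3\cup B_4$. On $A_1\setminus B$ we have
$$
|F_1F_2-F_3F_4e^Q|\ge c(1+F_1F_2),
$$
so by (\ref{eq}) this set contributes at most $C\eps$ to (\ref{out}). By Lemma \ref{hyp}(a), $\pi(A_1\cap B_i)\le C\delta^{2/(1+\theta)}$ for $i=2,3,4$. Hence $\pi(A_1\cap B)\le C\eta$.

It remains to bound $\rho(A_1\cap B)$. By independence, $\rho(A_1\cap B_2)\le C\delta^2$ and $\rho'(B_3\cap B_4)\le C\delta^2$. The second bound gives $\rho(B_3\cap B_4)\le C\eta$. Let
$$
A=(A_1\cap B)\setminus\bigl(B_2\cup(B_3\cap B_4)\bigr),\qquad w_i=\sqrt{F_i}\,\one_{B_i}.
$$
On $A$, the function $F_2$ and at least one of $F_3,F_4$ are less than 2. The minimum of two densities is at most their geometric mean, so
$$
\rho(A)\le3\eps+\E\bigl[\one_A\sqrt{F_1F_2F_3F_4}\,e^{Q/2}\bigr]
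\le3\eps+C\,\E\bigl[w_1(w_3+w_4+\one_{B_0})e^{Q/2}\bigr].
$$
We have $\|w_i\|_2\le C\delta^{1/2}$ and $\|w_i\|_p\le\|w_i\|_2\,\pi(B_i)^{1/p-1/2}\le C\delta^{1/p}$. Put $q=p/(1+\theta)>1$, and let $q'$ be the conjugate exponent. For small $\delta_0$, Lemma \ref{hyp}(b) bounds $\|e^{Q/2}\|_{q'}$ and $\|e^{Q/2}\|_4$ by 2. H\"older's inequality and Lemma \ref{hyp}(a) now give, for $i=3,4$,
$$
\E[w_1w_ie^{Q/2}]\le2\|w_1w_i\|_q\le2\|w_1\|_p\|w_i\|_p\le C\delta^{2/p}.
$$
Also $\E[w_1\one_{B_0}e^{Q/2}]\le2\|w_1\|_2\,\pi(B_0)^{1/4}\le C\delta^{3/2}$. This proves (\ref{out}).

3. Put $\Phi=\log F_1+\log F_2-\log F_3-\log F_4-Q$ and $\ell=\min(1,|\Phi|)$, with $\ell=1$ wherever some $F_i$ vanishes. Outside $A_1\cup A_2$ we have $\ell\le C|F_1F_2-F_3F_4e^Q|$. Hence $\E\ell\le C\eta$.

Work in the standard coordinates of Lemma \ref{trans}. For $k=1,2,3$, the form $l_{k+1}$ is constant along the graph of an endomorphism $T_k$ of $Z$. On $V$ these endomorphisms are $0$, $-r_{32}^{-1}r_{31}$ and $-r_{42}^{-1}r_{41}$, and their operator norms are at most $C$. On $K$ they are $0$, $-I$ and $-\beta_K^{-1}$.

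Take $t_k,y_k$, $k=1,2,3$, as in the definition of $\Delta$. Choose $s=s(\kappa)$ so small that the matrix $I-\frac14\sum_k\cov(t_k,T_kt_k)$ is positive definite. Let $\tilde t_0$ be a centred Gaussian vector in $V^2$ with this covariance, and let $\tilde y_0$ be uniform on $K^2$, all variables being independent. Put
$$
v_\sigma=\Bigl(\tilde t_0+\sum_k(\sigma_k-\tfrac12)(t_k,T_kt_k),\ \tilde y_0+\sum_k\sigma_k(y_k,T_ky_k)\Bigr)\in V^2\times K^2 .
$$
Each $v_\sigma$ has distribution $\pi$. The points $l_1(v_\sigma)$ are jointly distributed as the $z_\sigma$, and $l_{k+1}(v_\sigma)$ does not depend on $\sigma_k$. Therefore the alternating sum over $\sigma$ annihilates $Q$ and every function of one of $l_2,l_3,l_4$.

Let $u=\log f_1$ where $|\log f_1|\le1$, and $u=0$ elsewhere. If no $v_\sigma$ lies in $A_1$ and all $\ell(v_\sigma)<1$, then $\Delta u$ is the alternating sum of the values $\Phi(v_\sigma)$. In all cases $|\Delta u|\le8$. Consequently
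$$
|\Delta u|\le8\sum_\sigma(\ell+\one_{A_1})(v_\sigma),
$$
and $\|\Delta u\|_1\le C\eta$. By Lemma \ref{whitney}, there is $P\in\mathcal P$ with $\|u-P\|_1\le C\eta$ in $L^1(g_1)$.

4. From now on norms are taken with respect to $g_1$. Since $\|u\|_1\le C\delta$ and $\eta\le2\delta$, Lemma \ref{hyp}(b) gives $\|P\|_2\le C\delta$. Using $|u|\le1$ and Lemma \ref{hyp}(b) again, we get
$$
\|e^u-e^P\|_1\le e^2\|u-P\|_1+\|e^P\|_2\,g_1(P>2)^{1/2}\le C\eta .
$$
By (\ref{out}), $\|f_1-e^u\|_1\le C\eta$. Hence $\|\mu_1-e^Pg_1\|\le C\eta$. The finite measure $e^Pg_1$ is a multiple of an element of $\mathcal G$, and normalizing it at most doubles the error.

Steps 3 and 4 apply equally to $\mu_2$, with the roles of $l_1$ and $l_2$ exchanged. Thus $\delta\le C(\eps+\delta^{2/p})$. Since $2/p>1$, the lemma follows if $\delta_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thZ}]
Fix $0<\eps'\le\eps_0$. By rescaling a Jordan basis, write $b=\Lambda+N$, where $\Lambda$ is diagonal and negative and $N$ is as small as we wish. In this basis put
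$$
\lambda_1^t=N(0,-t\Lambda),\qquad\lambda_2^t=N(0,tI),\qquad t>0 .
$$
Under $\lambda_1^t\otimes\lambda_2^t$ the cross-covariance of $l_3$ and $l_4$ is $tN^T$. For small enough $N$ this is therefore an $\eps'$-pair when $t=1$, and by scaling it is one for every $t$.

The distributions $\mu_j^t=\mu_j*\lambda_j^t$ are absolutely continuous and form an $(\eps+\eps')$-pair. They depend continuously on $t>0$ in total variation. So the quantity $\delta(t)$ attached to them in Lemma \ref{local} is continuous in $t$.

Let $\mu_{j,K}$ be the projection of $\mu_j$ to $K$. By dominated convergence,
$$
\|\mu_j^t-\lambda_j^t\otimes\mu_{j,K}\|\le\int\|\lambda_j^t*E_v-\lambda_j^t\|\,d\mu_j(v,y)\to0\qquad(t\to\infty).
$$
Choose $\eps_0$ with $\max(1,2C_0)\eps_0<\delta_0$. Then $\delta(t)\le\delta_0$ for large $t$. By Lemma \ref{local}, $\delta(t)$ takes no value in the nonempty interval $(C_0(\eps+\eps'),\delta_0]$. Continuity forces
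$$
\delta(t)\le C_0(\eps+\eps')\qquad\text{for all }t>0 .
$$

Now let $\eps'\to0$, choosing $t$ each time so small that $\mu_j^t\to\mu_j$ weakly. Take $g_j\in\mathcal G$ within $2C_0(\eps+\eps')$ of $\mu_j^t$. After decreasing $\eps_0$ if necessary, these satisfy the covariance inequality of Lemma \ref{trans}. Lemma \ref{limit} completes the proof.
\end{proof}

\section{Stability of the Skitovich--Darmois theorem for the group $\R^n\times D$, where $D$ is a discrete group}

Let $X=\R^n\times D$ with $D$ discrete, and let $\alpha_{ij}$, $i,j=1,2$, be continuous monomorphisms of $X$ into itself. The restriction $a_{ij}$ of $\alpha_{ij}$ to $\R^n$ is an invertible matrix. Hence $\alpha_{ij}$ induces a monomorphism of $X/\R^n=D$. We assume that
$$
b=a_{11}a_{21}^{-1}a_{22}a_{12}^{-1}
$$
is $\kappa$-admissible. For independent random variables $\xi_1,\xi_2$ in $X$ with distributions $\mu_1,\mu_2$, put $M_i=\alpha_{i1}\xi_1+\alpha_{i2}\xi_2$.

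\begin{theorem}\label{thSD}
If $M_1$ and $M_2$ are $\eps$-independent, then there are Gaussian distributions $\gamma_j$ on $\R^n$, finite subgroups $K_j$ of $D$ and elements $x_j\in X$ such that
$$
\|\mu_j-\gamma_j*m_{K_j}*E_{x_j}\|\le C\eps,\qquad j=1,2 .
$$
Moreover, $\alpha_{i1}K_1=\alpha_{i2}K_2$ for $i=1,2$, and $\cov(a_{22}\gamma_2)\le C\cov(a_{21}\gamma_1)$.
\end{theorem}

Two lemmas reduce this theorem to Theorem \ref{thZ}. We shall use the following fact.

\smallskip
$(*)$ \emph{Uniform distributions on two different cosets of finite subgroups are at distance at least $1$.}
\smallskip

\noindent Indeed, the intersection of the two cosets contains at most half of the larger one.

\begin{lemma}\label{discrete}
Let $n=0$, and let $M_1,M_2$ be $\eps$-independent with $\eps\le\eps_0$. Then there are finite subgroups $K_j$ and elements $x_j$ such that
$$
\|\mu_j-m_{K_j}*E_{x_j}\|\le C\sqrt\eps,\qquad\mu_j(x_j+K_j)\ge1-C\eps .
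$$
Moreover, $\alpha_{i1}K_1=\alpha_{i2}K_2=:K_i'$, and the matrix $(\alpha_{ij})$ maps $K_1\times K_2$ bijectively onto $K_1'\times K_2'$. The constants are absolute.
\end{lemma}

\begin{proof}
1. Let $\rho=\Law(M_1,M_2)$ be within $\eps$ of $\nu_1\otimes\nu_2$. Identify distributions with their mass functions and put $R_{ij}=\nu_i(M_i)/\mu_j(\xi_j)$. Since $\alpha_{ij}$ is injective, $\E R_{ij}\le1$. Since $\rho(M_1,M_2)\ge\mu_1(\xi_1)\mu_2(\xi_2)$,
$$
R_{11}R_{22}=R_{12}R_{21}\ge\frac{\nu_1(M_1)\nu_2(M_2)}{\rho(M_1,M_2)},\qquad\text{so}\quad\E(1-R_{11}R_{22})_+\le\frac\eps2 .
$$
For $x,y\ge0$ we have $\sqrt x+\sqrt y\ge2\min(1,xy)$, and hence
$$
(\sqrt x-1)^2+(\sqrt y-1)^2\le x+y-2+4(1-xy)_+ .
$$
Thus $\E(\sqrt{R_{ij}}-1)^2\le2\eps$ for all $i,j$. It follows that $2\E(1-R_{ij})_+\le\eta:=4\sqrt{2\eps}$. Fix $i$, and put $\nu=\nu_i$ and $\lambda_j=\alpha_{ij}(\mu_j)$. The last inequalities read
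\begin{equation}\label{shift}
\int\|\lambda_1*E_y-\nu\|\,d\lambda_2(y)\le\eta,\qquad\int\|\lambda_2*E_x-\nu\|\,d\lambda_1(x)\le\eta .
\end{equation}

2. We now use a standard argument for almost invariant measures (cf.\ \cite{Fo}). After shifting $\lambda_1,\lambda_2$ and $\nu$, we may assume (\ref{shift}) together with $\|\lambda_j-\nu\|\le\eta$. The function $N(z)=\|\nu*E_z-\nu\|$ is even and subadditive, and $\int N\,d\nu\le4\eta$. So $H=\{N\le20\eta\}$ has $\nu(H)\ge4/5$.

If $N(z)<1$, then $\nu(H-z)>1/5$. Hence $z\in H-H$ and $N(z)\le40\eta$. For $80\eta<1$ this shows that $K_i'=\{N<1\}$ is a subgroup. It is finite, because $N(z)\to2$ as $z$ leaves every finite set. Since $\nu(K_i')\ge1-4\eta$,
$$
\|\nu-m_{K_i'}\|\le\|\nu-\nu*m_{K_i'}\|+\|\nu*m_{K_i'}-m_{K_i'}\|\le48\eta .
$$

Thus each $\lambda_j$ is within $49\eta$ of $m_{K_i'}$. The coset of $\alpha_{ij}(D)$ carrying $\lambda_j$ contains more than half of $K_i'$, and so contains all of it. Hence $K_i'\subset\alpha_{ij}(D)$, and $\mu_j$ is within $49\eta$ of the uniform distribution on a coset $x_j+K_j$ of $K_j=\alpha_{ij}^{-1}(K_i')$. By $(*)$, this coset does not depend on $i$.

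3. Shift the $\xi_j$ so that $x_j=0$. Then $\|\nu_i-m_{K_i'}\|\le C\sqrt\eps$. By $(*)$, the image of $K_1\times K_2$ is $K_1'\times K_2'$. These groups have the same order, so the map is bijective.

If exactly one $\xi_j$ lies outside $K_j$, then $M_i\notin K_i'$ for both $i$. So the numbers $e_j=1-\mu_j(K_j)\le C\sqrt\eps$ satisfy
$$
e_1+e_2-2e_1e_2\le\eps+(1-\nu_1(K_1'))(1-\nu_2(K_2'))\le C\eps .
$$
Therefore $e_j\le C\eps$.
\end{proof}

\begin{lemma}\label{atom}
Let $b$ be a $\kappa$-admissible operator without negative eigenvalues on a finite-dimensional real space $W$. Let $\zeta_1,\zeta_2$ be independent random vectors in $W$ such that $\zeta_1+\zeta_2$ and $\zeta_1+b\zeta_2$ are $\eps$-independent, with $\eps\le\eps_0$. Then each $\zeta_j$ has an atom of mass at least $1-4\eps$.
\end{lemma}

\begin{proof}
Let $\eta_j$ be the difference of two independent copies of $\zeta_j$, with $\eta_1,\eta_2$ independent. The joint distribution of $\eta_1+\eta_2$ and $\eta_1+b\eta_2$ is within $2\eps$ of a product of symmetric distributions.

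Choose a basis of the complexification of $W$ in which $b$ is sufficiently close to ${\rm diag}(\lambda_k)$, and declare it orthonormal. Put $B={\rm diag}(\lambda_k^{-1/2})$, using the principal branch. Write
$$
q={\rm Re}\langle\eta_1+\eta_2,B(\eta_1+b\eta_2)\rangle=q_0+q_1,
$$
where $q_1$ consists of the mixed terms. Since ${\rm Re}\,\lambda_k^{\pm1/2}\ge c$,
$$
c(|\eta_1|^2+|\eta_2|^2)\le q_0\le C(|\eta_1|^2+|\eta_2|^2),\qquad|q_1|\le C|\eta_1||\eta_2| .
$$
Replacing $\eta_2$ by $-\eta_2$ changes the sign of $q_1$ and preserves $q_0$. So for every odd nondecreasing function $\psi$ with $|\psi|\le1$,
\begin{equation}\label{psi}
\E[\psi(q_0+q_1)+\psi(q_0-q_1)]=2\E\psi(q)\le4\eps,
\end{equation}
and the expression in brackets is nonnegative.

Taking $\psi={\rm sign}$ gives $\mathbf P(q_0>|q_1|)\le2\eps$. Hence, for some $T=T(\kappa)\ge1$, the inequalities $|\eta_1|\le T|\eta_2|$ and $|\eta_2|\le T|\eta_1|$ both hold with probability at least $1-2\eps$. By independence there is $r\ge0$ with $\mathbf P(r/T\le|\eta_1|\le Tr)\ge1-2\eps$. So with probability at least $1-4\eps$, both $|\eta_j|$ lie in $[r/T^2,T^2r]$.

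Suppose $r>0$. Let $\psi(x)$ be $x/(C_1r^2)$ truncated at $\pm1$, with $C_1=C_1(\kappa)$ so large that no truncation occurs on this event. Then (\ref{psi}) gives $c(1-4\eps)\le4\eps$, which is false for small $\eps$. Thus $r=0$, and
$$
\max_x\mathbf P(\zeta_j=x)\ge\mathbf P(\eta_j=0)\ge1-4\eps .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thSD}]
We may assume that $\eps$ is small, since otherwise degenerate distributions will do. Shifting the $\xi_j$ does not affect the hypothesis. Conditioning them on sets of measure at least $1-C\eps$ changes both the hypothesis and the conclusion by $O(\eps)$ only.

1. Apply Lemma \ref{discrete} to the projections on $D$. After shifting and conditioning, $\xi_j$ takes values in $\R^n\times K_j$. Each $\alpha_{ij}$ maps this group isomorphically onto $\R^n\times K_i'$. Put
$$
K=K_1',\qquad\zeta_j=\alpha_{1j}\xi_j,\qquad\beta=\alpha_{11}\alpha_{21}^{-1}\alpha_{22}\alpha_{12}^{-1}=(b,\beta_K).
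$$
Then $M_1=\zeta_1+\zeta_2$ and $\alpha_{11}\alpha_{21}^{-1}M_2=\zeta_1+\beta\zeta_2$. By the bijectivity in Lemma \ref{discrete}, $I-\beta_K$ is an automorphism of $K$.

2. Let $V$ be the sum of the generalized eigenspaces of $b$ for its negative eigenvalues. Apply Lemma \ref{atom} to the projections of $\zeta_j$ on $\R^n/V$. After shifting and conditioning once more, $\zeta_j$ takes values in $V\times K$. The distributions of $\zeta_1,\zeta_2$ now form a $C\eps$-pair, and their projections to $K$ are within $C\sqrt\eps$ of $m_K$.

3. Apply Theorem \ref{thZ} and return to the variables $\xi_j$. The covariance inequality takes the stated form because $a_{21}a_{11}^{-1}b=a_{22}a_{12}^{-1}$.
\end{proof}

The next statement will separate off the elements of order 2.

\begin{proposition}\label{split}
Let $\chi$ be a random variable in a Polish space such that $(\xi_1,\chi)$ is independent of $\xi_2$. If $(M_1,\chi)$ and $M_2$ are $\eps$-independent, then
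$\|\Law(\xi_1,\chi)-\mu_1\otimes\Law(\chi)\|\le C\eps$.
\end{proposition}

\begin{proof}
Let $\lambda_h$ be the conditional distribution of $\xi_1$ given $\chi=h$, and put
$$
\eps_h=\|\Law(M_1,M_2\mid\chi=h)-\Law(M_1\mid\chi=h)\otimes\Law(M_2)\| .
$$
Then $\E\eps_\chi\le3\eps$. It suffices to prove $\|\lambda_h-\mu_1\|\le C\eta$, where $\eta=\eps+\eps_h$, and we may assume that $\eta$ is small.

Apply Theorem \ref{thSD} to $(\mu_1,\mu_2)$ and to $(\lambda_h,\mu_2)$. By $(*)$, the subgroup $K_2$ is the same in both cases, and hence so is $K_1$. Thus $\lambda_h$ is within $C\eta$ of some $\gamma'*m_{K_1}*E_{x'}$. Comparing the conditional and unconditional distributions of $M_2$, we have
$$
\|\alpha_{21}(\lambda_h)*\alpha_{22}(\mu_2)-\alpha_{21}(\mu_1)*\alpha_{22}(\mu_2)\|\le\eps_h .
$$
Replace $\lambda_h,\mu_1,\mu_2$ here by their approximations, using for $\mu_2$ the one from the first application. Projection to $D$ shows that $x'-x_1\in\R^n\times K_1$. Shifting $\gamma'$, we may therefore take $x'=x_1$. Projection to $\R^n$ then gives
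$$
\|a_{21}\gamma'*a_{22}\gamma_2-a_{21}\gamma_1*a_{22}\gamma_2\|\le C\eta .
$$
The covariance inequality of Theorem \ref{thSD} and Lemma \ref{gauss}(b) yield $\|\gamma'-\gamma_1\|\le C\eta$.
\end{proof}

\section{Main theorem}

Let $X=\R^n\times D$, where $D$ is a locally compact totally disconnected Abelian group, and let $G=\{x\in X:2x=0\}$. We impose the following condition on an automorphism $\alpha$ of $X$.

\medskip
\noindent{\bf(U)} {\it Every neighbourhood of zero in $D$ contains a compact subgroup $U$ such that $U+G$ is open in $D$ and $2U=\alpha U=(I+\alpha)U=U$.}
\medskip

\noindent With $U=\{0\}$, this holds for every $\alpha$ if $D$ is discrete, and also if $D=G$ is any locally compact group of exponent 2. It holds as well if $D=\mathbb Q_p^m$ with $p>2$, and $\alpha$ and $I+\alpha$ act on $D$ by matrices from ${\rm GL}_m(\mathbb Z_p)$.

\begin{theorem}\label{main}
Let $X=\R^n\times D$, where $D$ is a locally compact totally disconnected Abelian group without elements of order $4$. Let $\alpha$ be a topological automorphism of $X$ satisfying $(\ref{ker})$ and {\rm(U)}. Let $\xi_1,\xi_2$ be independent random variables in $X$ with arbitrary distributions $\mu_1,\mu_2$. Put $L_1=\xi_1+\xi_2$ and $L_2=\xi_1+\alpha\xi_2$, and define $\eps$ by $(\ref{eps})$.

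Then there are Gaussian distributions $\gamma_j$ on $\R^n$, distributions $\omega_j$ on $G$, elements $x_j\in X$ and a compact subgroup $K$ of $D$ with $2K=\alpha K=K$ such that
$$
\|\mu_j-\gamma_j*m_K*\omega_j*E_{x_j}\|\le C\eps,\qquad j=1,2 .
$$
The constant $C$ depends only on the set of eigenvalues of the restriction $a$ of $\alpha$ to $\R^n$. For $n=0$ it is absolute.
\end{theorem}

\begin{proof}
Choose $\kappa$ so that $b=(I+a)^2(4a)^{-1}$ is $\kappa$-admissible. As before, we may assume that $\eps$ is small. There are four steps.

1. The map $(u,v)\mapsto(\alpha u+v,u+v)$ takes $(L_1,L_2)$ to
$$
M_1=(I+\alpha)\xi_1+2\alpha\xi_2,\qquad M_2=2\xi_1+(I+\alpha)\xi_2 .
$$
It takes $(L_1,-L_2)$ to $((\alpha-I)\xi_1,(I-\alpha)\xi_2)$, whose components are independent. Hence $M_1$ and $M_2$ are $\eps$-independent, and
\begin{equation}\label{marg}
\|\Law(M_1)-\Law((\alpha-I)\xi_1)\|\le\eps .
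\end{equation}
The matrix attached to these forms in Section 3 is $b$.

2. Take $U$ as in (U), and put $H=\R^n\times(U+G)$. The group $D_U=X/H$ is discrete, and $\alpha$ induces an automorphism of it. We check that $2$ and $I+\alpha$ induce monomorphisms. Both map $\R^n\times U$ onto itself. So if $2x\in H$ or $(I+\alpha)x\in H$, we can change $x$ by an element of $\R^n\times U$ so that $2x\in G$ or $(I+\alpha)x\in G$, respectively. In the first case $4x=0$, and in the second $(I+\alpha)2x=0$. In both cases $x\in G$.

Apply Lemma \ref{discrete} on $D_U$. It gives subgroups $K_1,K_2$, necessarily of odd order, with $(I+\alpha)K_1=2\alpha K_2$. By (\ref{marg}) and $(*)$, $(\alpha-I)K_1=(I+\alpha)K_1$. This subgroup therefore contains $2K_1=K_1$, and by counting it equals $K_1$. It follows that $\alpha K_1=K_1$ and $K_2=K_1$. Denote this common subgroup by $F_U$.

3. Fix one such $U$, and let $P$ be the preimage of $F_U$ in $D$. The group $P/U$ is an extension of the finite group $F_U$ of odd order by a group of exponent 2, so it is their direct product. Let $P_0$ be the preimage of the factor of odd order. Then $P_0$ is compact and $2P_0=P_0$. All its finite continuous quotients have odd order, so $P_0$ has no elements of order 2. Thus $P=P_0\times G$ and $P_0=2P$.

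The automorphism $\alpha$ preserves $\R^n\times P$, $\R^n$ and $G$. It also preserves $P_0$, the largest compact 2-divisible subgroup of $\R^n\times P$.

By Lemma \ref{discrete}, $\mu_j$ gives mass at least $1-C\eps$ to a coset of $\R^n\times P$. After shifting and conditioning we may write $\xi_j=(\zeta_j,\chi_j)$, where $\zeta_j\in X_0=\R^n\times P_0$ and $\chi_j\in G$. Then
$$
M_i=(M_i^0,(I+\alpha)\chi_i),
$$
where $M_1^0,M_2^0$ are the same forms in $\zeta_1,\zeta_2$. Since $I+\alpha$ is injective, $(M_1^0,\chi_1)$ and $(M_2^0,\chi_2)$ are $C\eps$-independent.

4. Choose subgroups $U=U_0,U_1,U_2,\dots$ as in (U), shrinking to zero, with $U_{k+1}\subset U_k+G$. Then $U_{k+1}=2U_{k+1}\subset U_k$, and $U_k=(U_k+G)\cap P_0$ is open in $P_0$. So $X_0/U_k$ is the product of $\R^n$ and a finite group, and the coefficients of the forms induce monomorphisms of it.

Apply Theorem \ref{thSD} on $X_0/U_k$. By $(*)$, both subgroups it produces equal $F_{U_k}$, where $P_0/U_k$ is viewed inside $D_{U_k}$. Lifting to $X_0$, we get
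$$
\|\Law(\zeta_j)*m_{U_k}-\gamma_j^k*m_{K^k}*E_{x_j^k}\|\le C\eps,\qquad\alpha K^k=K^k\subset P_0 .
$$
Lemma \ref{limit} gives $\|\Law(\zeta_j)-\gamma_j*m_K*E_{x_j}\|\le C\eps$, with one $\alpha$-invariant closed subgroup $K$ of $P_0$ for both $j$. As a closed subgroup of $P_0$, it satisfies $2K=K$.

Next apply Proposition \ref{split} on $X_0/U_k$ with $\chi=\chi_1$. Apply it also with $\chi=\chi_2$ and the indices 1 and 2 interchanged, which does not change $b$. The $\sigma$-algebras lifted from $(X_0/U_k)\times G$ increase and generate the Borel $\sigma$-algebra of $X_0\times G$. Letting $k\to\infty$, we obtain
$$
\|\Law(\zeta_j,\chi_j)-\Law(\zeta_j)\otimes\Law(\chi_j)\|\le C\eps .
$$
The theorem follows with $\omega_j=\Law(\chi_j)$.
\end{proof}

\begin{corollary}\label{cor1}
Let $X=\R^n\times D\times A$, where $D$ is discrete without elements of order $4$, and $A=\prod_{p>2}A_p$ with $A_p$ a finite $p$-group. Then the conclusion of Theorem \ref{main} holds, with $D\times A$ in place of $D$, for every $\alpha$ satisfying $(\ref{ker})$.
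\end{corollary}

\begin{proof}
The compact group $\alpha(A)$ lies in $F\times A$ for some finite subgroup $F$ of $D$. For $p>|F|$, the injective maps $\alpha$ and $I+\alpha$ send $A_p$ into itself, hence onto itself. So (U) holds with $U=\prod_{p>k}A_p$ for large $k$.
\end{proof}

Let $X$ be compact and totally disconnected, without elements of order 2. By \cite[Theorem 2.1]{F21}, exact symmetry characterizes the shifts of Haar distributions on $X$ for all $\alpha$ satisfying (\ref{ker}) if and only if $X$ has the form $A$ above. So in this class the Heyde theorem is stable, with an absolute constant, on every group on which it is true.

\begin{corollary}\label{cor2}
Let $\xi_1,\xi_2$ be independent random vectors in a real separable Banach space $\mathcal B$, and let $\alpha\ne0,-1$ be a real number. Define $\eps$ by $(\ref{eps})$. Then each $\mu_j$ is within $C\eps$ of a Gaussian distribution on $\mathcal B$, where $C$ depends only on $\alpha$.
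\end{corollary}

\begin{proof}
Assume $C\eps<1/4$. Take a weak$^*$ dense sequence $(f_k)$ in the unit ball of $\mathcal B^*$, and put $\iota=(f_k):\mathcal B\to\R^{\mathbb N}$. Apply Theorem \ref{main} to the first $n$ coordinates. Lemma \ref{limit} and a diagonal argument give a Gaussian distribution $\gamma$ on $\R^{\mathbb N}$ with $\|\iota(\mu_j)-\gamma\|\le C\eps$.

The Borel linear subspace $\iota(\mathcal B)$ has positive $\gamma$-measure, so it has measure 1 by the zero-one law \cite[\S\,2.5]{Bo}. The pull-back of $\gamma$ to $\mathcal B$ is Gaussian, because every functional of norm at most 1 is a pointwise limit of functionals $f_k$.
\end{proof}

\begin{remark}
The order $\eps$ cannot be improved. Take $X=\R$, $\alpha=-2$, $\mu_2=N(0,1)$ and $\mu_1=(1-t)N(0,2)+tE_0$ with $t\le1/2$. Then $\eps\le4t$, while $\mu_1$ is at distance at least $2t$ from every Gaussian distribution.

The constant must depend on the eigenvalues. If $\mu_1=\mu_2$ is any fixed absolutely continuous distribution on $\R$, then $\eps\to0$ as $\alpha\to-1$.
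\end{remark}

\begin{remark}
Elements of order 4 cannot be allowed, even when $\eps=0$. Let $X=\mathbb Z(4)^2$ and $\alpha(x,y)=(-y,x-y)$, so that $I\pm\alpha$ are automorphisms. If $\mu_1,\mu_2$ are arbitrary $G$-invariant distributions, then $\Law(L_1,L_2)$ is $G\times G$-invariant. Since $2L_2\in G$, we get $\eps=0$.
\end{remark}

\begin{remark}
Condition (U) cannot be omitted. Nor can it be replaced by the nonvanishing of the characteristic functions, although that suffices for the exact theorem \cite[Proposition 2.1]{F23}. By \cite[Theorem 2.1]{F21}, on the group of $p$-adic integers, $p>2$, there are an automorphism $\alpha$ satisfying (\ref{ker}) and an exact solution $(\mu_1,\mu_2)$ not consisting of shifts of Haar distributions.

For all but countably many $t$, the distributions $(1-t)\mu_j+tE_0$ have nonvanishing characteristic functions, and for them $\eps\le8t$. As $t\to0$, at least one of them stays away from the closed set of shifts of Haar distributions.
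\end{remark}

\begin{remark}
For three variables there is no stability in total variation. Let $\xi_1,\xi_2,\xi_3$ be independent standard Gaussian variables, and put $L_1=\xi_1+\xi_2+\xi_3$ and $L_2=\xi_1+2\xi_2-3\xi_3$. Then $\eps=0$. Round $\xi_3$ to the lattice $h\mathbb Z$. This changes $\Law(L_1,L_2)$ by $O(h)$, whereas the distance from the rounded variable to the Gaussian distributions tends to 2 as $h\to0$.
\end{remark}

Our method does not treat groups with nontrivial compact connected subgroups, and it leaves the following question open.

\medskip
\noindent{\bf Problem} {\it Let $X$ be an arbitrary locally compact Abelian group, and let $\alpha$ satisfy $(\ref{ker})$. Suppose that every exact solution is a convolution of a Gaussian distribution on $X$, a Haar distribution and a distribution on $G$. Must every approximate solution be within $C(X,\alpha)\,\eps$ of such a convolution?}

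\end{document}
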